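\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,breaklinks]{hyperref}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\1}{\mathbf{1}}

\title{On the solvability of groups with the Erd\H{o}s-Ko-Rado property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group has the {\it weak Erd\H{o}s-Ko-Rado} property if none of its transitive actions admits an intersecting set larger than a point stabilizer. Bardestani and Mallahi-Karai proved that such a group is solvable by going through Thompson's list of minimal simple groups. We replace the list and the case analysis by a one-paragraph parity argument. Combined with a textbook theorem of Frobenius, it shows that the group has a normal $2$-complement, and solvability then follows from the odd order theorem. We also shorten the proof of their theorem on nilpotent groups with the strong Erd\H{o}s-Ko-Rado property.
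\end{abstract}
\maketitle

\section{Introduction}
The theorem of Erd\H{o}s, Ko and Rado~\cite{EKR} says that, for $n>2k$, a largest family of pairwise intersecting $k$-subsets of an $n$-set consists of all the $k$-subsets through one point. Its analogue for permutations is due to Deza and Frankl~\cite{DF}, who found the bound, and to Cameron and Ku~\cite{CK} and Larose and Malvenuto~\cite{LM}, who determined the extremal families.

The same question makes sense for any transitive action, faithful or not, of a finite group $G$ on a set $X$. Call $S\subseteq G$ {\it intersecting} if any two of its elements agree at some point of $X$. The cosets of point stabilizers are intersecting sets of size $|G|/|X|$. The action has the {\it weak EKR property} if no intersecting set is larger, and the {\it strong EKR property} if, in addition, no other intersecting set has this size. The group $G$ has one of these properties when each of its transitive actions does. Bardestani and Mallahi-Karai introduced these two classes of groups, and the purpose of this paper is to give a short proof of their solvability theorem.

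\begin{theorem}[{\cite[Theorem 2]{BM}}]\label{Solvable}
Every finite group with the weak EKR property is solvable.
\end{theorem}

The proof in~\cite{BM} first shows that the property passes to subgroups and quotients, so that a least counterexample is a minimal simple group. It then invokes Thompson's classification of these groups~\cite{Th}, and builds large intersecting sets by matrix computations in $\mathrm{PSL}_2(\mathbb{F}_q)$ (in three cases), in $\mathrm{PSL}_3(\mathbb{F}_3)$ and in the Suzuki groups. We know of no other proof in the literature. The recent paper of Frelih, Hujdurovi\'c and Kutnar~\cite{FHK}, which describes the weak EKR property in terms of chief factors, quotes solvability from~\cite{BM}.

We will instead use a single construction, carried out in $G$ itself. Recall that a {\it normal $2$-complement} is a normal subgroup of odd order whose index is a power of $2$.

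\begin{theorem}\label{Complement}
Let $G$ be a finite group without a normal $2$-complement. Then $G$ has $2$-subgroups $M\le Q$ such that $|Q|=2|M|$ and $Q$ is an intersecting set for the action of $G$ on $G/M$. In particular, every finite group with the weak EKR property has a normal $2$-complement.
\end{theorem}

This statement appears to be new, and it also restricts solvable groups. The only result quoted in its proof is the normal complement theorem of Frobenius. Theorem~\ref{Solvable} follows at once by the odd order theorem of Feit and Thompson~\cite{FT}.

\begin{remark}
The odd order theorem is deep, and we do not know how to prove Theorem~\ref{Solvable} without it. It is, however, already part of the earlier proof. Thompson's classification relies on it, and also implies it, since every group on the list has even order. What we remove is the whole classification of minimal simple groups of even order, together with all the computations in those groups. Theorem~\ref{Complement}, which accounts for every use of the EKR hypothesis, does not depend on the odd order theorem.
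\end{remark}

Two ideas behind Theorem~\ref{Complement} have appeared before. Subgroups covered by the conjugates of a smaller subgroup serve as intersecting sets in~\cite{BM}. The closest instance is the treatment there of the Suzuki groups, where a group of odd order acts on a Sylow $2$-subgroup. Also, for odd $n>1$ the space $\mathbb{F}_2^n$ is known to be covered by the cyclic shifts of a suitable hyperplane; see Cameron, Ellis and Raynaud~\cite{CER}, and the parity count of Aaronson, Groenland and Johnston~\cite[Theorem 2.5]{AGJ}. Lemma~\ref{parity} below carries that count over to automorphisms of arbitrary $2$-groups.

The other result announced in the abstract of~\cite{BM} concerns the strong EKR property. We include a short proof of it, in a slightly more general form. Here the construction is essentially that of~\cite{BM}, and only the reductions are simplified.

\begin{theorem}[{cf.~\cite[Theorem 3]{BM}}]\label{Strong}
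If a finite group $G$ has the strong EKR property, then its Sylow $p$-subgroups are abelian for every odd prime $p$. In particular, if $G$ is also nilpotent, then $G$ is the direct product of a $2$-group and an abelian group of odd order.
\end{theorem}

Section~\ref{BASE} fixes the notation and states the two theorems that we quote. Theorems~\ref{Solvable} and~\ref{Complement} are proved in Section~\ref{WK}. Section~\ref{ST}, which is independent of Section~\ref{WK}, contains the proof of Theorem~\ref{Strong}.

\section{Notation and preliminary results}\label{BASE}
All groups are finite, and $\1$ is the identity element. The image of $x$ under an automorphism $\theta$ is written $x^\theta$. We put $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$.

Let $H\le G$, and let $G$ act on $G/H$ by left translation. The point stabilizers are the conjugates of $H$, and $s,t\in G$ agree at the point $xH$ exactly when $s^{-1}t\in xHx^{-1}$. Hence $S\subseteq G$ is intersecting for this action if and only if
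\begin{equation}\label{inter}
s^{-1}t\in\bigcup_{g\in G}H^g\qquad\text{for all } s,t\in S.
\end{equation}

We will use the following two results.

\begin{theorem}[Frobenius; see {\cite[Theorem 5.26]{Is}}]\label{Frob}
If $N_G(P)/C_G(P)$ is a $2$-group for every $2$-subgroup $P$ of a finite group $G$, then $G$ has a normal $2$-complement.
\end{theorem}

\begin{theorem}[Feit and Thompson~\cite{FT}]\label{Odd}
Every finite group of odd order is solvable.
\end{theorem}

\section{Groups with the weak EKR Property}\label{WK}
The intersecting sets that we need are supplied by the next lemma.

\begin{lemma}\label{parity}
Let $\theta$ be an automorphism of odd order $n>1$ of a finite $2$-group $P$. Then there are subgroups $M\le Q\le P$ with $|Q|=2|M|$ such that every $x\in Q$ satisfies $x^{\theta^i}\in M$ for some $i$.
\end{lemma}

\begin{proof}
Let $Q$ be minimal among the $\theta$-invariant subgroups of $P$ on which $\theta$ is not the identity. Being a non-trivial $2$-group, $Q$ admits a surjective homomorphism $\lambda:Q\to\mathbb{Z}/2\mathbb{Z}$. Put $M=\ker\lambda$, and define a homomorphism $\mu:Q\to\mathbb{Z}/2\mathbb{Z}$ by
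\[
\mu(x)=\lambda(x)+\lambda(x^{\theta})+\dots+\lambda(x^{\theta^{n-1}}).
\]
Since $\theta^n$ is the identity, $\mu(x^\theta)=\mu(x)$ for all $x\in Q$. Suppose that some $x\in Q$ has none of its images $x^{\theta^i}$ in $M$. Then $\mu(x)$ is a sum of an odd number of ones, so $\mu(x)\neq0$. Thus $\ker\mu$ is a proper $\theta$-invariant subgroup of $Q$, and by minimality $\theta$ fixes it pointwise. Now take any $y\in Q$ and write $y^\theta=yz$. As $\mu(y^\theta)=\mu(y)$, we have $z\in\ker\mu$, and so $z^\theta=z$. Applying $\theta$ repeatedly gives
\[
y=y^{\theta^n}=yz^n.
\]
Hence $z^n=\1$, which forces $z=\1$ because $n$ is odd and $Q$ is a $2$-group. So $\theta$ fixes every $y\in Q$, contrary to the choice of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Complement}]
By Theorem~\ref{Frob}, there is a $2$-subgroup $P\le G$ for which $N_G(P)/C_G(P)$ is not a $2$-group. Thus conjugation by some $a\in N_G(P)$ is an automorphism of $P$ of odd order greater than $1$. Let $M\le Q$ be the subgroups that Lemma~\ref{parity} provides for this automorphism. If $s,t\in Q$, then $s^{-1}t\in Q$, so $(s^{-1}t)^{a^i}\in M$ for some $i$. By~\eqref{inter}, the set $Q$ is intersecting for the action of $G$ on $G/M$. It is twice as large as a point stabilizer, so this action does not have the weak EKR property.
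\end{proof}

\begin{proof}[Proof of Theorem~\ref{Solvable}]
Let $G$ have the weak EKR property. By Theorem~\ref{Complement}, it has a normal subgroup $N$ of odd order such that $G/N$ is a $2$-group. The $2$-group $G/N$ is solvable, and $N$ is solvable by Theorem~\ref{Odd}. Therefore $G$ is solvable.
\end{proof}

\begin{remark}
Problem 2.9 of~\cite{FHK} asks which irreducible groups $L\le\mathrm{GL}_d(\mathbb{F}_p)$, $d\ge3$, have the following property: whenever $W$ is a subspace and $A$ a subset of $\mathbb{F}_p^d$ with $A-A\subseteq\bigcup_{\ell\in L}W^\ell$, one has $|A|\le|W|$. For $p=2$ there are none. Indeed, a $2$-group acting on $\mathbb{F}_2^d$ fixes a non-zero vector, so an irreducible $L$ contains a non-identity element $\theta$ of odd order. Apply Lemma~\ref{parity} to $P=\mathbb{F}_2^d$, and take $A=Q$ and $W=M$.
\end{remark}

\section{Groups with the strong EKR Property}\label{ST}
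A coset that contains $\1$ is a subgroup. So the strong EKR property fails for the action on $G/H$ as soon as some intersecting set of size $|H|$ contains $\1$ and is not a subgroup. As in~\cite{BM}, we obtain such a set by multiplying one element of a non-central subgroup of order $p$ by a commutator.

\begin{proof}[Proof of Theorem~\ref{Strong}]
Suppose that $G$ has a non-abelian $p$-subgroup $P$ with $p$ odd, and let $R$ be a non-abelian quotient of $P$ of least order. Every non-trivial normal subgroup of $R$ contains $R'=[R,R]$. Hence $R'$ is the only subgroup of order $p$ in the center $Z(R)$, and so $Z(R)$ is cyclic. Since $R'$ is central, $[x,y]$ is multiplicative in each variable, and
\[
[x^p,y]=[x,y]^p=\1,\qquad (xy)^p=x^py^p[y,x]^{p(p-1)/2}=x^py^p .
\]
Thus $x\mapsto x^p$ is a homomorphism from $R$ to the cyclic group $Z(R)$. If its kernel were central, then $R/Z(R)$ would be cyclic and $R$ would be abelian. So $R$ has a non-central element $x$ of order $p$.

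For $1\le j\le p-1$, the element $x^j$ is not central, so the homomorphism $y\mapsto[x^j,y]$ maps $R$ onto $R'$. The conjugacy class of $x^j$ is therefore $x^jR'$. Choose $t\in R'\setminus\{\1\}$ and set
\[
T=\{\1,\ xt,\ x^2,\dots,x^{p-1}\}.
\]
This set has one element in each of the $p$ distinct cosets $x^iR'$. Hence $u^{-1}v$ is conjugate to a power of $x$ for all $u,v\in T$. Moreover, $T$ contains the generator $x^2$ of $\langle x\rangle$ but not $x$, so it is not a subgroup.

Let $S$ and $H$ be the preimages of $T$ and $\langle x\rangle$ in $P$. By~\eqref{inter}, the set $S$ is intersecting for the action of $G$ on $G/H$. It has size $|H|$, contains $\1$ and is not a subgroup, so $G$ does not have the strong EKR property. The last assertion follows because a nilpotent group is the direct product of its Sylow subgroups.
\end{proof}

\end{document}
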